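\documentclass{article}
\usepackage[paperwidth=7in, paperheight=10in, margin=.875in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\tv}{Tot.Var.}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{An Elementary Existence Proof for a $3\times3$ System of
  Conservation Laws Modeling Polymer Flooding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give a short proof of the theorem of Guerra and Shen on the global
  existence of weak solutions for polymer flooding in a medium with
  discontinuous permeability. The polymer concentration is written as a
  fixed function of the potential of the water saturation. This turns
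  the system into one Hamilton--Jacobi equation, even where the
  saturation vanishes. An upwind scheme and a comparison with tangent
  planes produce a Lipschitz function which solves this equation almost
  everywhere, and the weak solution is obtained by differentiation.
  Riemann solvers, front tracking, entropy estimates and compensated
  compactness are not needed, and the flux need not be S-shaped.
\end{abstract}

\section{Introduction}

We study the Cauchy problem for the polymer flooding system
\begin{equation}\label{eq:system}
  \begin{cases}
    \partial_t s+\partial_x f(s,c,k)=0,\\
    \partial_t[cs]+\partial_x[cf(s,c,k)]=0,\\
    \partial_t k=0,
  \end{cases}
\end{equation}
in the half plane $\Omega=\left]0,+\infty\right[\times\R$, with
\begin{equation}\label{eq:data}
  (s,c,k)(0,x)=(\bar s,\bar c,\bar k)(x),\qquad x\in\R.
\end{equation}
The water saturation $s$, the polymer concentration $c$ and the
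permeability $k$ all range in $[0,1]$. The characteristic speeds
$\partial_s f$, $f/s$ and $0$ may coincide, and in general one has no
bound on the total variation of $s$.

We assume that the flux $f:[0,1]^3\to[0,1]$ is continuous and that, for
some constant $L\ge1$ and all $(\gamma,\kappa)$,
\begin{equation}\label{eq:flux}
  \begin{gathered}
    f(0,\gamma,\kappa)=0,\qquad f(1,\gamma,\kappa)=1,\\
    0\le f(\sigma',\gamma,\kappa)-f(\sigma,\gamma,\kappa)
    \le L(\sigma'-\sigma)\qquad\text{for }0\le\sigma\le\sigma'\le1.
  \end{gathered}
\end{equation}
The smooth S-shaped Buckley--Leverett fluxes considered in~\cite{GS}
satisfy these conditions with $L=\sup\partial_\sigma f$. The notion of
solution and the hypotheses on the data are those
of~\cite[Definition~1.1 and Theorem~1.1]{GS}.

\begin{definition}\label{def:solution}
  A measurable map $(s,c,k):\Omega\to[0,1]^3$
  solves~\eqref{eq:system}--\eqref{eq:data} if $k(t,x)=\bar k(x)$
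  throughout $\Omega$ and
  \begin{align}
    \int_\Omega\bigl[s\,\partial_t\phi+f(s,c,k)\,\partial_x\phi\bigr]\,dt\,dx
    +\int_\R\bar s(x)\,\phi(0,x)\,dx&=0,\label{eq:weak1}\\
    \int_\Omega\bigl[cs\,\partial_t\phi+cf(s,c,k)\,\partial_x\phi\bigr]\,dt\,dx
    +\int_\R\bar c(x)\bar s(x)\,\phi(0,x)\,dx&=0\label{eq:weak2}
  \end{align}
  for every $\phi\in\mathbf{C}^1_c(\left[0,+\infty\right[\times\R)$.
\end{definition}

\begin{theorem}\label{thm:main}
  Let $\bar s\in\mathbf{L}^\infty(\R,[0,1])$ and
  $\bar c,\bar k\in\mathbf{BV}(\R,[0,1])$.
  Then~\eqref{eq:system}--\eqref{eq:data} has a solution in the sense of
  Definition~\ref{def:solution}.
\end{theorem}

For constant $k$, existence results go back to Temple~\cite{Temple}, who
estimated the total variation after a singular change of variable; see
also~\cite{CR,Shen}. For discontinuous $k$ and S-shaped $f$,
Theorem~\ref{thm:main} is due to Guerra and Shen~\cite{GS}, whose proof
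is the only earlier one known to us. They construct front tracking
approximations, bound the entropy produced by each of the three wave
families, and deduce strong convergence from the div--curl lemma.

Our starting point is the potential $u$ with $\partial_x u=s$ and
$\partial_t u=-f(s,c,k)$. It is the usual Lagrangian
coordinate~\cite{Wagner,PBS,MR}, but it can serve as a coordinate only
where $s>0$, which is one reason why it was set aside in~\cite{GS}. We
take it instead as the \emph{unknown}. Since the polymer moves with the
water, we look for $c$ in the form $C(u)$, with a profile $C$ read off
from the initial data. The system then reduces to the single equation
\begin{equation}\label{eq:HJ}
  \partial_t u+f\bigl(\partial_x u,\,C(u),\,\bar k(x)\bigr)=0,
  \qquad u(0,x)=\bar u(x)\doteq\int_0^x\bar s(z)\,dz .
\end{equation}
The Hamiltonian is discontinuous in both $u$ and $x$. However, we only
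need~\eqref{eq:HJ} to hold almost everywhere, and for this purpose the
discontinuities can be ignored. The jumps of $\bar k$ occupy a null set.
On the set where $u$ equals a jump point of $C$, the gradient of $u$
vanishes almost everywhere, and there~\eqref{eq:HJ} reads $0=0$. Thus no
wave of the $c$ or $k$ family ever has to be analyzed. Moreover, uniform
convergence of the approximate potentials suffices, so we neither need
nor prove strong convergence of the approximate saturations.

The tools which we combine are known. Solutions of linear transport
equations with a possibly vanishing density are expressed through the
potential in~\cite{Panov,DMS}. Our limit argument is a pointwise form of
the convergence proof for monotone schemes~\cite{CL,BS}, joined to the
fact that a viscosity solution satisfies its equation wherever it is
differentiable~\cite{CEL}. Hamilton--Jacobi equations were applied to
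scalar conservation laws with a prescribed discontinuous flux
in~\cite{Ostrov,BGS}, to nonlocal approximations of scalar laws
in~\cite{KP}, and, in Lagrangian coordinates, to related traffic models
in~\cite{LK}. No result from these papers is invoked below. Beyond basic
integration theory, we use only the Arzel\`a--Ascoli theorem and
Rademacher's theorem, according to which a Lipschitz function on an open
subset of $\R^2$ is differentiable almost everywhere.

Section~\ref{sec:scheme} defines the profile $C$ and obtains $u$ as a
limit of upwind approximations. Section~\ref{sec:planes} shows that $u$
satisfies~\eqref{eq:HJ} away from the discontinuities.
Section~\ref{sec:weak} returns to the system and proves
Theorem~\ref{thm:main}.

\section{Upwind Approximations}\label{sec:scheme}

Changing $\bar c$ and $\bar k$ on null sets does not
affect~\eqref{eq:weak1}--\eqref{eq:weak2}. We may therefore assume that
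both have finite pointwise variation, and hence at most countably many
discontinuities.

The function $\bar u$ in~\eqref{eq:HJ} is Lipschitz and nondecreasing.
For each $y$ in the interval $\bar u(\R)$, choose a point $X(y)$ with
$\bar u(X(y))=y$ and set
\[
  C(y)=\bar c\bigl(X(y)\bigr).
\]
Since $X$ is increasing, $\tv C\le\tv\bar c$. We extend $C$ by constants,
without increasing its variation, to a function $C:\R\to[0,1]$. Then $C$
also has at most countably many discontinuities. If $\bar u'(x)>0$, the
monotone function $\bar u$ takes the value $\bar u(x)$ only at $x$, so
that $X(\bar u(x))=x$. Since $\bar u'=\bar s$ almost everywhere, it
follows that
\begin{equation}\label{eq:profile}
  C\bigl(\bar u(x)\bigr)\,\bar s(x)=\bar c(x)\,\bar s(x)
  \qquad\text{for a.e. }x\in\R.
\end{equation}

Given $\varepsilon>0$, consider the grid $t_n=n\varepsilon$,
$x_j=jL\varepsilon$, with integers $n\ge0$ and $j\in\mathbb{Z}$. Starting
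from $u_j^0=\bar u(x_j)$, we define
\begin{equation}\label{eq:scheme}
  u_j^{n+1}=u_j^n-\varepsilon f_j^n(s_j^n),
\end{equation}
where
\[
  s_j^n=\frac{u_j^n-u_{j-1}^n}{L\varepsilon},\qquad
  f_j^n(\sigma)=f\bigl(\sigma,\,C(u_j^n),\,\bar k(x_j)\bigr).
\]
We call $u^\varepsilon$ the function which equals $u_j^n$ at $(t_n,x_j)$
and is bilinear on each cell of the grid.

\begin{theorem}\label{thm:compact}
  The scheme~\eqref{eq:scheme} is well defined, that is, $s_j^n\in[0,1]$
  for all $n,j$. Along some sequence $\varepsilon\to0$, the functions
  $u^\varepsilon$ converge locally uniformly on $\overline\Omega$ to a
  Lipschitz function $u$ such that $u(0,\cdot)=\bar u$ and
  \begin{equation}\label{eq:slope}
    0\le u(t,x')-u(t,x)\le x'-x\qquad\text{for }t\ge0,\ x\le x'.
  \end{equation}
\end{theorem}

\begin{proof}
  Each $s_j^0$ is an average of $\bar s$, so it lies in $[0,1]$. Suppose
  that $s_j^n\in[0,1]$ for all $j$. Taking differences
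  in~\eqref{eq:scheme} gives
  \[
    s_j^{n+1}=\Bigl[s_j^n-\frac1L f_j^n(s_j^n)\Bigr]
    +\frac1L f_{j-1}^n(s_{j-1}^n).
  \]
  By~\eqref{eq:flux}, the map $\sigma\mapsto\sigma-f_j^n(\sigma)/L$ is
  nondecreasing on $[0,1]$, with end values $0$ and $1-1/L$. The last
  term lies in $[0,1/L]$. Hence $s_j^{n+1}\in[0,1]$.

  Inside each cell, $\partial_x u^\varepsilon$ is a convex combination of
  two of the numbers $s_j^n$, and $-\partial_t u^\varepsilon$ is a convex
  combination of two of the numbers $f_j^n(s_j^n)$. Both therefore lie in
  $[0,1]$. Since also $|u^\varepsilon(0,\cdot)-\bar u|\le L\varepsilon$,
  the Arzel\`a--Ascoli theorem gives the conclusion.
\end{proof}

From now on $u$ denotes this limit, and $\varepsilon$ runs along the
chosen sequence.

\section{Comparison with Tangent Planes}\label{sec:planes}

\begin{theorem}\label{thm:pointwise}
  Let $u$ be differentiable at $(\tau,\xi)\in\Omega$. If $\bar k$ is
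  continuous at $\xi$ and $C$ is continuous at $u(\tau,\xi)$, then the
  differential equation in~\eqref{eq:HJ} holds at $(\tau,\xi)$.
\end{theorem}

\begin{proof}
  Let $\ell(t,x)=u(\tau,\xi)+a(t-\tau)+p(x-\xi)$ be the tangent plane to
  $u$ at $(\tau,\xi)$. By~\eqref{eq:slope}, $p\in[0,1]$. We have to show
  that
  \[
    R\doteq a+f\bigl(p,\,C(u(\tau,\xi)),\,\bar k(\xi)\bigr)=0 .
  \]

  \medskip\noindent\textbf{1.}
  Set $w_j^n=u_j^n-\ell(t_n,x_j)$. By~\eqref{eq:flux} there are numbers
  $\theta_j^n\in[0,1]$ such that
  \[
    \varepsilon\bigl[f_j^n(s_j^n)-f_j^n(p)\bigr]
    =\theta_j^n L\varepsilon\,(s_j^n-p)
    =\theta_j^n\,(w_j^n-w_{j-1}^n).
  \]
  The scheme~\eqref{eq:scheme} thus takes the form
  \begin{equation}\label{eq:convex}
    w_j^{n+1}=(1-\theta_j^n)\,w_j^n+\theta_j^n\,w_{j-1}^n
    -\varepsilon\bigl[a+f_j^n(p)\bigr].
  \end{equation}

  \medskip\noindent\textbf{2.}
  Suppose $R>0$. The function $(y,x)\mapsto a+f(p,C(y),\bar k(x))$ is
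  continuous at $(u(\tau,\xi),\xi)$, where it equals $R$. Since $u$ is
  continuous and $u^\varepsilon\to u$ locally uniformly, there is an open
  neighborhood $V\subset\Omega$ of $(\tau,\xi)$ such that, for all small
  $\varepsilon$, we have $a+f_j^n(p)\ge R/2$ at every node of $V$.
  By~\eqref{eq:convex},
  \begin{equation}\label{eq:onestep}
    w_j^{n+1}\le\max\{w_j^n,\,w_{j-1}^n\}-\frac{R}{2}\,\varepsilon
    \qquad\text{whenever }(t_n,x_j)\in V.
  \end{equation}

  Fix any $r>0$ so small that
  $[\tau-r,\tau]\times[\xi-Lr,\xi]\subset V$, and put
  \[
    N=\lfloor\tau/\varepsilon\rfloor,\qquad
    J=\lfloor\xi/(L\varepsilon)\rfloor,\qquad
    m=\lfloor r/\varepsilon\rfloor .
  \]
  For small $\varepsilon$, all the nodes with $N-m\le n\le N$ and
  $J-m\le j\le J$ belong to $V$. Iterating~\eqref{eq:onestep} $m$ times,
  we find
  \[
    w_J^N\le\max_{J-m\le j\le J}w_j^{N-m}-\frac{R}{2}\,m\varepsilon .
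  \]
  Let $\varepsilon\to0$. Since $w_J^N\to(u-\ell)(\tau,\xi)=0$ and
  $m\varepsilon\to r$, we obtain
  \[
    \frac{R}{2}\,r\le\max_{\xi-Lr\le x\le\xi}(u-\ell)(\tau-r,x).
  \]
  By differentiability, the right-hand side is $o(r)$ as $r\to0$. This
  contradicts $R>0$.

  If $R<0$, we multiply~\eqref{eq:convex} by $-1$ and apply the same
  argument to $-w_j^n$, with $-R$ in place of $R$ and $\ell-u$ in place
  of $u-\ell$. Hence $R=0$.
\end{proof}

\section{The Weak Solution}\label{sec:weak}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Define
  \[
    s=\partial_x u,\qquad c=C(u),\qquad k=\bar k,\qquad
    v=\int_0^{u}C(y)\,dy .
  \]
  The functions $s,c,k$ are measurable with values in $[0,1]$, and $v$ is
  Lipschitz. We show that $u$ and $v$ are potentials for the first and
  the second equation of~\eqref{eq:system}.

  \medskip\noindent\textbf{1.}
  We recall why $\nabla u=0$ almost everywhere on each level set
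  $\{u=y\}$. On a horizontal line, a point of this set at which
  $\partial_x u$ exists and is not zero is isolated in the set. Each line
  therefore contains at most countably many such points, and by Fubini's
  theorem they form a null set in $\Omega$. The same holds for
  $\partial_t u$, using vertical lines.

  Now $C$ and $\bar k$ have at most countably many discontinuities.
  Together with Rademacher's theorem, this shows that at almost every
  $(t,x)\in\Omega$ the function $u$ is differentiable, $\bar k$ is
  continuous at $x$, and
  \[
    \text{(i) $C$ is continuous at $u(t,x)$,}
    \qquad\text{or}\qquad
    \text{(ii) $\nabla u(t,x)=0$.}
  \]
  In case (i), $\partial_t u=-f(s,c,k)$ by Theorem~\ref{thm:pointwise},
  and $\nabla v=c\,\nabla u$ by the classical chain rule. In case (ii),
  the first identity holds because $f(0,c,k)=0$. The second holds because
  the increments of $v$ are bounded in absolute value by those of $u$, so
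  that $\nabla v(t,x)=0$. Therefore, almost everywhere in $\Omega$,
  \begin{equation}\label{eq:potentials}
    \partial_x u=s,\quad\partial_t u=-f(s,c,k),\qquad
    \partial_x v=cs,\quad\partial_t v=-cf(s,c,k).
  \end{equation}
  At time zero, the substitution $y=\bar u(z)$ and~\eqref{eq:profile}
  give
  \begin{equation}\label{eq:initial}
    u(0,x)=\int_0^x\bar s(z)\,dz,\qquad
    v(0,x)=\int_0^x\bar c(z)\bar s(z)\,dz .
  \end{equation}

  \medskip\noindent\textbf{2.}
  For every Lipschitz function $\psi$ on $\overline\Omega$ and every
  $\phi\in\mathbf{C}^1_c(\left[0,+\infty\right[\times\R)$,
  \[
    \int_\Omega\bigl[\partial_x\psi\,\partial_t\phi
    -\partial_t\psi\,\partial_x\phi\bigr]\,dt\,dx
    +\int_\R\frac{d}{dx}\bigl[\psi(0,x)\bigr]\,\phi(0,x)\,dx=0 .
  \]
  This follows from integration by parts if $\phi$ is smooth, and by
  approximation in general. In view of~\eqref{eq:potentials}
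  and~\eqref{eq:initial}, the choice $\psi=u$ gives~\eqref{eq:weak1} and
  the choice $\psi=v$ gives~\eqref{eq:weak2}.
\end{proof}

\begin{remark}
  Since $u(t,\cdot)$ is monotone, the solution satisfies
  $\tv c(t,\cdot)\le\tv\bar c$ for all $t$. The size of the total
  variations of $\bar c$ and $\bar k$ played no role in the existence
  proof, which used only that $C$ and $\bar k$ have at most countably
  many discontinuities.
\end{remark}

\begin{remark}
  In the presence of gravity, a case excluded in~\cite{GS}, the flux is
  no longer monotone. Theorem~\ref{thm:main} still holds for any
  continuous $f:[0,1]^3\to\R$ which is $L$-Lipschitz in $\sigma$ and
  satisfies the first line of~\eqref{eq:flux}. Indeed, set
  \[
    \tilde f(\sigma,\gamma,\kappa)
    =\frac{f(\sigma,\gamma,\kappa)+L\sigma}{1+L},\qquad
    \tilde k(t,x)=\bar k\Bigl(x-\frac{Lt}{1+L}\Bigr).
  \]
  Then $\tilde f$ satisfies~\eqref{eq:flux}, and $\tilde k$ is continuous
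  outside countably many lines. With $\tilde k(t_n,x_j)$ in place of
  $\bar k(x_j)$ in the scheme, the arguments above give a Lipschitz
  function $\tilde u$ with $\tilde u(0,\cdot)=\bar u$,
  $0\le\partial_x\tilde u\le1$ and
  $\partial_t\tilde u+\tilde f(\partial_x\tilde u,C(\tilde u),\tilde k)=0$
  almost everywhere. Hence $u(t,x)=\tilde u\bigl((1+L)t,\,x+Lt\bigr)$
  solves~\eqref{eq:HJ} almost everywhere,
  and~\eqref{eq:weak1}--\eqref{eq:weak2} follow as before.
\end{remark}

\end{document}
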